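\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{parskip}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Minimal bilateral power and bipolar serial dictatorship:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An assignment rule has minimal bilateral power if, whatever the other reports, no agent can move another between more than two objects. Basteck and Lojkine showed that this property singles out the bipolar serial dictatorships among efficient and group-strategy-proof rules. We give a short proof from the definitions, which does not use the classification of such rules as trading cycles mechanisms. It examines contests between two agents for one object, and reduces the problem to three agents and three objects.
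\end{abstract}

\section{Introduction}

When objects are scarce, what one agent asks for affects what the others get. \citet{BL} measure the power of agent $i$ over agent $j$ by the number of objects that $j$ may receive as $i$'s report varies. Their Theorem~4 identifies the efficient and group-strategy-proof rules under which this number never exceeds two. They are the bipolar serial dictatorships: two agents are served first, a conflict between them is settled according to the object at stake, and everyone else follows in a fixed order.

This note gives a simpler proof of that theorem, for any number of agents. We look at \emph{duels}, profiles at which two agents compete for one object and no other demands conflict. Every instance of envy can be reduced to a duel, so it is enough to find out who wins each duel. With three agents, two applications of the bound on power show that one agent always loses, and that the winner depends only on the contestants and the prize (Proposition~\ref{prop:three}). Both facts carry over to larger populations, because efficiency lets us set aside all but three agents by giving the others distinct favourites (Proposition~\ref{prop:order}). The characterisation (Theorem~\ref{thm:main}) then takes a few lines.

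\paragraph{Literature review}
The theorem is due to \citet{BL}, and the rules were introduced by \citet{BDE}. The only earlier proof we know of is in Appendix~E of \citet{BL}.\footnote{Their other two theorems, on freedom and welfare and on top trading cycles, have much shorter proofs and are not revisited here.} It starts from the theorem of \citet{PU} that every efficient and group-strategy-proof rule is a trading cycles mechanism. Seven claims then bound the number of agents who control objects, eliminate brokers, and determine how ownership is inherited. The present proof needs neither the classification nor any notion of control rights, and it takes no result from the literature without proof.

Several of our tools are nevertheless familiar. Lemma~\ref{lem:mono} is the standard monotonicity property of group-strategy-proof rules \citep{S99,Papai,Takamiya}. Reading priorities off two-agent conflicts is a method from the literature on consistent rules \citep{Ergin,EK}, and \citet{PU} also work with profiles at which agents share their first two choices. \citet{FC} characterise serial and sequential dictatorships by requiring ties between two agents to be broken in an invariant way. Here, the invariance we need is deduced from the bound on power. The last step, from an order that restricts envy to a picking sequence, goes back to \citet{S94}. Finally, Lemma~\ref{lem:easy}, the easy direction, condenses the idea behind Lemma~5 of \citet{BL}; see also \citet{GT} on one agent's effect on the outcome of a serial dictatorship.

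\paragraph{Outline of the paper}
Section~\ref{sec:setting} fixes the definitions and Section~\ref{sec:duels} introduces duels. Section~\ref{sec:power} determines their winners, first for three agents and then in general. Section~\ref{sec:bsd} derives the characterisation.

\section{Setting}\label{sec:setting}

\subsection*{Assignments and rules}

There are a set $N$ of $n\ge 2$ agents and a set $O$ of $n$ objects.\footnote{With one agent there is a single rule and nothing to prove.} An \emph{assignment} is a bijection $\mu:N\to O$. Each agent $i$ may report any strict ranking $R_i$ of $O$, and $x\,P_i\,y$ means that $R_i$ puts $x$ above $y$. Her \emph{favourite} is the object she ranks first. A \emph{rule} $\phi$ maps each profile $R=(R_i)_{i\in N}$ to an assignment, in which $i$ receives $\phi_i(R)$. Agent $j$ \emph{envies} $k$ at $R$ if $\phi_k(R)\,P_j\,\phi_j(R)$.

A rule is \emph{efficient} if, at every profile, no assignment makes some agent better off and none worse off. It is \emph{group-strategy-proof} if no group, by changing its reports, can make one of its members better off and none of them worse off. Such a rule is \emph{strategy-proof}: no single agent gains by misreporting. It is also \emph{non-bossy}: a change in $i$'s report that leaves her own object unchanged leaves the whole assignment unchanged. Indeed, if $j$'s object changed, the group $\{i,j\}$ could manipulate at one of the two profiles.

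\subsection*{Power and dictatorship}

\begin{definition}[Minimal bilateral power]
The \emph{menu of $i$ for $j$} at $R_{-i}$ is
\[
\mathcal M^\phi_{i|j}(R_{-i})=\{\phi_j(R_i,R_{-i}) \mid R_i \text{ a strict ranking of } O\}.
\]
The rule $\phi$ has \emph{minimal bilateral power} if $|\mathcal M^\phi_{i|j}(R_{-i})|\le 2$ for all distinct $i,j\in N$ and all $R_{-i}$.
\end{definition}

\begin{definition}[Bipolar serial dictatorship]\label{def:bsd}
A rule is a \emph{bipolar serial dictatorship} if the agents can be numbered $1,\dots,n$, and each object given an \emph{owner} in $\{1,2\}$, so that the following holds at every profile. If $1$ and $2$ have different favourites, each receives hers. If they have the same favourite, its owner receives it and the other receives her second choice. Agents $3,\dots,n$ then pick in turn their best remaining object.\footnote{\citet{BL} describe the same rules through hierarchical exchange: $1$ and $2$ initially own all objects, and afterwards the first unmatched agent owns all that remain. In the first round of that procedure, either both $1$ and $2$ receive their favourites, or one of them takes a favourite that she owns and the other picks next. This gives the outcome described here.}
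\end{definition}

\section{Duels}\label{sec:duels}

Throughout this section, $\phi$ is efficient and group-strategy-proof. We begin with one consequence of each property.

\begin{lemma}\label{lem:mono}
Let $\phi(R)=\mu$, and let $R'$ be such that $x\,P'_i\,\mu_i$ implies $x\,P_i\,\mu_i$ for all $i$ and $x$. Then $\phi(R')=\mu$.
\end{lemma}

\begin{proof}
It suffices to change the report of one agent $i$. If her new object $x$ differed from $\mu_i$, strategy-proofness at $R'$ would give $x\,P'_i\,\mu_i$. Then $x\,P_i\,\mu_i$, contrary to strategy-proofness at $R$. So she keeps $\mu_i$, and non-bossiness applies.
\end{proof}

In particular, the assignment does not change when an agent switches to any ranking that puts her object first, or when an agent who holds her worst object switches to any ranking at all.

\begin{lemma}\label{lem:aside}
Let $G\subseteq N$ and $X\subseteq O$ have the same size. Suppose that the members of $G$ rank the objects in $X$ above all others, and that the agents outside $G$ have distinct favourites outside $X$. Then the agents outside $G$ receive their favourites, and the members of $G$ share $X$.
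\end{lemma}

\begin{proof}
Modify the assignment as follows. Give each agent outside $G$ her favourite, let the members of $G$ who hold an object in $X$ keep it, and distribute the rest of $X$ among the other members of $G$. Every agent whose object changes is better off. By efficiency, there is no such agent.
\end{proof}

\begin{definition}[Duel]
A \emph{duel} between two \emph{contestants} $j$ and $k$ is a profile at which both rank an object $x$ (the \emph{prize}) first and an object $y$ (the \emph{consolation}) second, while the other agents (the \emph{bystanders}) have distinct favourites outside $\{x,y\}$.
\end{definition}

By Lemma~\ref{lem:aside}, the bystanders receive their favourites, one contestant \emph{wins} the prize, and the other receives the consolation. By Lemma~\ref{lem:mono}, the parts of the rankings left unspecified do not affect this outcome, so we identify duels that differ only in those parts.

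\begin{lemma}\label{lem:envy}
If $j$ envies $k$ at $R$, then $k$ wins some duel against $j$ with prize $\phi_k(R)$.
\end{lemma}

\begin{proof}
Write $\mu=\phi(R)$. Let $j$ and $k$ rank $\mu_k$ first and $\mu_j$ second, and let every other agent $l$ rank $\mu_l$ first. This is a duel, and its outcome is $\mu$ by Lemma~\ref{lem:mono}.
\end{proof}

\section{Minimal bilateral power}\label{sec:power}

\subsection*{Three agents}

For agents $1,2,3$ and objects $x,y,z$, we write $xyz$ for the ranking with $x$ first and $z$ last, and $(x,y,z)$ for the assignment of $x$ to $1$, $y$ to $2$ and $z$ to $3$.

\begin{proposition}\label{prop:three}
Let $n=3$, and let $\phi$ be efficient and group-strategy-proof, with minimal bilateral power. Then:
\begin{itemize}
\item[(i)] some agent loses every duel in which she is a contestant;
\item[(ii)] the winner of a duel depends only on the contestants and the prize.
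\end{itemize}
\end{proposition}

\begin{proof}
Say that an agent \emph{absorbs} an object $z$ if the other two agents receive their favourites whenever these differ from each other and from $z$.

\textbf{Claim 1:} \emph{Every object $z$ is absorbed by some agent.}

Number the agents so that $\phi(xyz,xyz,xyz)=(x,y,z)$. Fix $R_2=xyz$ and $R_3=yxz$. By Lemma~\ref{lem:mono} and by efficiency, respectively,
\[
\phi(xyz,R_2,R_3)=(x,y,z),\qquad \phi(zxy,R_2,R_3)=(z,x,y).
\]
By minimal bilateral power, the menu of $1$ for $2$ is therefore $\{x,y\}$. Now let $1$ report $yxz$. Object $z$ goes neither to $2$ nor to $1$, who could obtain $x$. So it goes to $3$, and efficiency gives
\[
\phi(yxz,R_2,R_3)=(y,x,z).
\]
Thus each of $(x,y,z)$ and $(y,x,z)$ is chosen at a profile where $3$ ranks $z$ last. By Lemma~\ref{lem:mono}, each is chosen at every profile where it gives $1$ and $2$ their favourites. So $3$ absorbs $z$. \hfill$\diamond$

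\textbf{Claim 2:} \emph{One agent absorbs all three objects.}

Otherwise, by Claim~1, we can rename agents and objects so that $2$ absorbs $y$ and $3$ absorbs $z$. Fix $R_2=xzy$ and $R_3=xyz$. By the definition of absorbing,
\[
\phi(yxz,R_2,R_3)=(y,x,z),\qquad \phi(zxy,R_2,R_3)=(z,y,x).
\]
Again the menu of $1$ for $2$ is $\{x,y\}$. Now let $1$ report $xyz$. Object $z$ goes neither to $2$ nor to $1$, who could obtain $y$. So it goes to $3$. The assignment $(x,y,z)$ is inefficient, as $2$ and $3$ would both gain by swapping, so the outcome is $(y,x,z)$. By Lemma~\ref{lem:mono}, this remains the outcome when $3$ moves $z$ to the top. But then $1$ and $3$ have favourites $x$ and $z$, and $1$ does not receive $x$, although $2$ absorbs $y$. This is a contradiction. \hfill$\diamond$

\emph{Part (i).} Let $3$ be the agent from Claim~2. Agents $1$ and $2$ then receive their favourites whenever these differ. They do differ in any duel in which $3$ is a contestant, so $3$ loses it.

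\emph{Part (ii).} By (i), only duels between $1$ and $2$ remain, and there are two of them for each prize $x$. Say that $1$ wins the one with consolation $y$:
\[
\phi(xyz,xyz,zxy)=(x,y,z).
\]
By (i) and Lemma~\ref{lem:envy}, agent $3$ is never envied. So she still receives $z$, which the others rank last, if she reports $yxz$. Non-bossiness, followed by Lemma~\ref{lem:mono} for agent $1$, gives
\[
\phi(xzy,xyz,yxz)=(x,y,z).
\]
Here $2$ does not receive her favourite $x$, so by strategy-proofness she does not receive it at $(xzy,xzy,yxz)$ either. That profile is the duel with consolation $z$, which $1$ therefore also wins.
\end{proof}

\subsection*{Any number of agents}

\begin{proposition}\label{prop:order}
Let $\phi$ be efficient and group-strategy-proof, with minimal bilateral power. The agents can be numbered $1,\dots,n$, and each object given an owner in $\{1,2\}$, so that every duel between $1$ and $2$ is won by the owner of the prize, and every other duel by the contestant with the smaller number.
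\end{proposition}

\begin{proof}
If $n=2$, there is one duel for each prize, and we call its winner the owner. So let $n\ge3$.

Take a set $G$ of three agents and a set $X$ of three objects. Fix reports for the other agents, with distinct favourites outside $X$. Let the members of $G$ report arbitrary rankings of $X$, followed by a fixed ranking of $O\setminus X$. By Lemma~\ref{lem:aside}, $\phi$ then induces a rule that assigns $X$ to $G$, which we call a \emph{restriction}. A Pareto improvement, a group manipulation or a menu of size three under a restriction would also be one under $\phi$. So Proposition~\ref{prop:three} applies to every restriction. Moreover, the duels of a restriction are duels of $\phi$.

Fix contestants $j,k$ and a prize $x$. A duel is then described by a list of the $n-1$ objects other than $x$: first the consolation $y$, then the favourite $z_l$ of each bystander $l$. Exchanging $y$ with $z_l$ does not change the winner, by Proposition~\ref{prop:three}(ii), because the two duels belong to a single restriction with $G=\{j,k,l\}$ and $X=\{x,y,z_l\}$. Every rearrangement of a list can be reached by repeatedly exchanging the first entry with another. Hence all duels between $j$ and $k$ for $x$ have the same winner. Write $j\succ_x k$ if it is $j$.

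Any three agents and any two objects $x,y$ belong to some restriction. By Proposition~\ref{prop:three}(i),
\begin{equation}\label{eq:triple}
\text{among any three agents, one is below the other two in both $\succ_x$ and $\succ_y$.}
\end{equation}
So $\succ_x$ has no cycle of length three, and as it compares every two agents, it is a linear order. Furthermore, any set $S$ of at least three agents has the same lowest member under $\succ_x$ as under $\succ_y$: apply \eqref{eq:triple} to three members of $S$ that include the lowest under each order.

Give the number $n$ to the agent who is lowest in all these orders, $n-1$ to the lowest of the rest, and so on down to $3$. Number the remaining two agents $1$ and $2$, and let the owner of $x$ be the higher of them under $\succ_x$.
\end{proof}

\section{Bipolar serial dictatorship}\label{sec:bsd}

Before stating the characterisation, we check that these rules meet the bound on power.

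\begin{lemma}\label{lem:easy}
Every bipolar serial dictatorship has minimal bilateral power.
\end{lemma}

\begin{proof}
The outcome is obtained by letting the agents pick in the order $1,2,3,\dots,n$ or $2,1,3,\dots,n$, with the owner of $1$'s favourite going first. Fix $i$ and $R_{-i}$. Only agent $1$'s report affects the order, and only by moving agent $1$ herself, so the order of the agents other than $i$ does not depend on $R_i$. Neither, therefore, does the set $S_j$ from which an agent $j\ne i$ would pick if $i$'s turn were skipped.

We show that $j$ actually picks from $S_j$ with at most one object removed. This is clear for the agents before $i$ and for the agent just after $i$. Suppose that an agent $j$ after $i$ picks from $S_j\setminus\{u\}$, and let $t$ be her best object in $S_j$, so that $S_k=S_j\setminus\{t\}$ for the next agent $k$. If $u\neq t$, then $j$ takes $t$ and leaves $S_k\setminus\{u\}$. If $u=t$, she takes some $v$ and leaves $S_k\setminus\{v\}$. This completes the induction. Whatever $R_i$, agent $j$ thus receives one of her two best objects in $S_j$.
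\end{proof}

\begin{theorem}[{\citealp[Theorem~4]{BL}}]\label{thm:main}
An efficient and group-strategy-proof rule has minimal bilateral power if and only if it is a bipolar serial dictatorship.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:easy}. For the other, take the numbering and the owners from Proposition~\ref{prop:order}, and consider any profile. By Lemma~\ref{lem:envy}, an agent $k\ge3$ is not envied by anyone with a smaller number. So each agent $k\geq 3$ receives her best object among those not assigned to $1,\dots,k-1$, while $1$ and $2$ can only envy each other.

By efficiency, $1$ and $2$ do not both envy each other. So one of them, say $i$, receives her favourite $x$, and the other, $j$, receives her best object other than $x$. If their favourites differ, both thus receive them. If $x$ is also $j$'s favourite, then $j$ envies $i$, so $i$ wins a duel against $j$ for $x$ by Lemma~\ref{lem:envy}, and $i$ is the owner of $x$. This is the assignment of Definition~\ref{def:bsd}.
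\end{proof}

\paragraph{Remark}
The theorem also holds when $|O|>n$ and assignments are injections. Two additions to the proof suffice. First, in Proposition~\ref{prop:order} (including its case $n=2$), the list describing a duel now omits some objects other than the prize $x$. To connect all lists, we also need to replace the consolation $y$ by an omitted object $y'$. This does not change the winner. By strategy-proofness, she keeps $x$ when she makes $y'$ her second choice, and her opponent, whose favourite is $x$, cannot then obtain $x$ by doing the same. Second, in the proof of Theorem~\ref{thm:main}, efficiency ensures that nobody prefers an unassigned object to her own.

\section{Conclusion}

The bound on bilateral power enters the main argument only twice, in Claims~1 and~2, and each time it rules out one object for one agent in a problem with three objects. The rest follows from efficiency and group-strategy-proofness. In particular, if an efficient and group-strategy-proof rule is not a bipolar serial dictatorship, then a violation of the bound can already be found in one of its restrictions to three agents and three objects.

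\end{document}
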